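\documentclass[10pt]{article}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\fA}{\mathfrak{A}}

\title{Uniqueness of the Ground State of Quantum Ising and Heisenberg
Models beyond Perturbation Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the set $\mathcal{G}$ of all infinite-volume ground states of
spin-$1/2$ systems on $\mathbf{Z}^d$, $d\geq 1$. The states need not be
translation invariant, nor be limits of states with classical boundary
conditions. We prove that $\mathcal{G}$ has exactly one element for:
(a) the quantum Ising model at every transverse field above the critical
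one; (b) the same model at every nonzero longitudinal field; (c) the
Heisenberg antiferromagnet at every nonzero staggered field and, more
generally, Lee--Yang type XYZ models in a nonzero ordering field. For the
quantum Ising model this decides the uniqueness problem at every point
of the phase diagram except the critical point. The result is
quantitative: an arbitrary quantum perturbation, of any strength, has a
stretched exponentially small effect on distant observables. Statements
of this kind were known for weak perturbations of non-interacting systems.
\end{abstract}

\section{Introduction}

The Ising model in a transverse field is the basic example of a system in
which quantum fluctuations destroy order. It describes uniaxial magnets,
and also ferroelectrics whose light ions tunnel between two positions.
At zero temperature it has an ordered and a paramagnetic phase, separated
by a critical value of the transverse field. One expects a single ground
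state in the paramagnetic phase, and also whenever a longitudinal field is
present. The same is expected of a Heisenberg antiferromagnet in a
staggered field, however weak.

All these systems are covered by the formal Hamiltonian
\begin{equation}\label{H}
H=-\sum_{e=\{x,y\}}\left(J^1_eX_xX_y+J^2_eY_xY_y+J^3_eZ_xZ_y\right)
-\sum_x\left(g_xX_x+f_xZ_x\right),
\end{equation}
where $X_x,Y_x,Z_x$ are the Pauli matrices at $x\in\mathbf{Z}^d$ and $e$
runs through the nearest neighbor edges. A state of the infinite system
is a ground state if no local operation lowers its energy \cite{BR}.
This notion includes interfaces, vortices and anyons, and all limits of
finite-volume ground states with arbitrary operators on the boundary.

The usual non-perturbative methods do not reach this whole set.
Variational arguments describe only the periodic states. Correlation
inequalities apply to positive path measures, whereas a quantum boundary
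term produces complex weights. A spectral gap is not sufficient either:
the toric code is gapped, yet has four sectors of ground states
\cite{CNN}. For the models above in dimensions $d\geq2$, uniqueness in
the full set has been available through a theorem of Yarotsky \cite{Y05},
which requires the interaction to be weak compared with the on-site
fields.

In this article we remove the smallness condition. The results are of two
kinds. First, we show that the ground state is unique if a classical
measure, the square of the finite-volume ground state vector, mixes
uniformly under conditioning (Theorems \ref{T1} and \ref{T2}). Second, we
verify this condition in the entire paramagnetic phase and at every
nonzero ordering field (Theorem \ref{T3}). This gives the phase diagram
of the quantum Ising model (Theorem \ref{T4}) and uniqueness for
Heisenberg and XY models (Theorem \ref{T5}).

Section \ref{S2} contains the definitions. In Section \ref{S3} we state
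the results and compare them with earlier work. Section \ref{S4} turns
mixing into operator inequalities, from which the general theorems are
derived in Section \ref{S5}. The mixing condition is verified in Sections
\ref{S6} and \ref{S7}.

\section{Ground States}\label{S2}

\subsection{The model}

We write $|x|$ for the maximum norm, $B_r(x)=\{y:|y-x|\leq r\}$ and
$B_r=B_r(0)$. A \emph{box} is a product of finite intervals of
$\mathbf{Z}$. For finite $S\subset\mathbf{Z}^d$, the space
$\mathcal{H}_S=\bigotimes_{x\in S}\mathbf{C}^2$ is identified with the
functions of $\tau\in\{-1,1\}^S$. The operator $Z_x$ multiplies by
$\tau_x$, $X_x$ flips $\tau_x$, and $Y_x=iX_xZ_x$. By $\tau^s$ we denote
$\tau$ flipped on the site or set $s$. The algebra of operators on
$\mathcal{H}_S$ is $\fA_S$, and $\fA$ is the norm closure of
$\bigcup_S\fA_S$. Throughout we impose the following

\medskip\noindent
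{\bf Assumption (A)} The coefficients in (\ref{H}) are real and bounded
in absolute value by a constant $K$. There is $g>0$ such that
$g_x\geq g$ for all $x$. For all $e$, $J^1_e\geq|J^2_e|$.
\medskip

For a box $D$, let $H_D$ be the sum of the terms of (\ref{H}) supported
in $D$. For a local operator $A$, the commutator $[H,A]$ means $[H_D,A]$
with any sufficiently large $D$.

\begin{definition}
A state $\omega$ on $\fA$ is a ground state if
\begin{equation}\label{gs}
\omega(A^*[H,A])\geq0
\end{equation}
for all local $A$. The set of ground states is denoted by $\mathcal{G}$.
By $\mathcal{G}_R$ we denote the set of states on $\fA_{B_R}$ which obey
(\ref{gs}) for all $A\in\fA_{B_{R-1}}$.
\end{definition}

For $A\in\fA_{B_{R-1}}$ one has $[H,A]=[H_{B_R},A]$, so the last
definition makes sense. The restriction of any $\omega\in\mathcal{G}$
belongs to $\mathcal{G}_R$.

\subsection{Ground state measures}

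Let $s$ stand for a site or an edge, and set
\[
r_{\{x\}}(\tau)=g_x,\qquad
r_e(\tau)=J^1_e-J^2_e\tau_x\tau_y\quad\text{for } e=\{x,y\}.
\]
Then $r_s(\tau)=r_s(\tau^s)\geq0$ and, with a real function $V_D$,
\begin{equation}\label{stoq}
(H_D\phi)(\tau)=V_D(\tau)\phi(\tau)-\sum_{s\subset D}r_s(\tau)\phi(\tau^s).
\end{equation}
By the Perron--Frobenius theorem the lowest eigenvalue $E_D$ is simple and
has a strictly positive unit eigenvector $\psi_D$. We call
$\mu_D(\tau)=\psi_D(\tau)^2$ the \emph{ground state measure}. For
$\lambda\in[0,1]$, the objects $H_D^\lambda$ and $\mu_D^\lambda$ are
defined in the same way, with all $J^i_e$ multiplied by $\lambda$.

\begin{definition}\label{mixdf}
The model is mixing if there are $C,c>0$ such that, for all
$\lambda\in[0,1]$, all boxes $D$, all $T\subset D$, $x\in D\setminus T$,
$y\in T$ and $\eta\in\{-1,1\}^T$,
\begin{equation}\label{mix}
\left|\mu^\lambda_D(\tau_x=1\,|\,\tau_T=\eta)-
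\mu^\lambda_D(\tau_x=1\,|\,\tau_T=\eta^y)\right|\leq Ce^{-c|x-y|}.
\end{equation}
\end{definition}

\subsection{Two classes of models}

The quantum Ising model is
\begin{equation}\label{Is}
H^{\rm Is}=-\sum_{\{x,y\}}Z_xZ_y-\Gamma\sum_xX_x-h\sum_xZ_x,
\qquad \Gamma\geq0,\ h\in\mathbf{R}.
\end{equation}
Its phase transition is sharp, by results of Bj\"ornberg and Grimmett
\cite{BG} and of Crawford and Ioffe \cite{CI}. We use this fact in the
following form. The bound for boxes follows from the one in infinite
volume by Griffiths' inequality.

\begin{proposition}\label{sharp}
There is $\Gamma_c=\Gamma_c(d)\in(0,\infty)$ such that the following holds
for (\ref{Is}) with $h=0$. If $\Gamma<\Gamma_c$, there is a ground state
with $\omega(Z_0)>0$. If $\Gamma>\Gamma_c$, there are $C,c>0$ such that
$\langle\psi_D,Z_xZ_y\psi_D\rangle\leq Ce^{-c|x-y|}$ for all boxes $D$
and $x,y\in D$.
\end{proposition}

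\begin{definition}\label{types}
A model obeying Assumption (A) is of paramagnetic type if $J^1_e=J^2_e=0$
and $0\leq J^3_e\leq1$ for all $e$, and $g>\Gamma_c$. It is of Lee--Yang
type if $J^1_e\geq\max\{|J^2_e|,|J^3_e|\}$ for all $e$.
\end{definition}

In both classes the $f_x$ may have arbitrary signs, and no periodicity is
assumed. In the first class $g_x$ is a transverse field. In the second it
is the ordering field, and $g$ may be arbitrarily small.

\section{The Results}\label{S3}

\subsection{Mixing models}

\begin{theorem}\label{T1}
Let the model be mixing and set $\kappa=1/(4d+5)$. There is $C>0$ such
that for all integers $R\geq2$, all $\omega\in\mathcal{G}_R$ and all
$A\in\fA_{B_{R/8}}$,
\begin{equation}\label{main}
\left|\omega(A)-\langle\psi_{B_R},A\psi_{B_R}\rangle\right|
\leq C\|A\|\exp(-R^\kappa).
\end{equation}
\end{theorem}

\begin{remark}\label{env}
Let $\mathcal{K}$ be any Hilbert space and $W$ any bounded self-adjoint
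operator on $\mathcal{H}_{B_R\setminus B_{R-1}}\otimes\mathcal{K}$.
Since $W$ commutes with $\fA_{B_{R-1}}$, every ground state vector of
$H_{B_R}+W$ defines an element of $\mathcal{G}_R$. Thus (\ref{main})
holds for it, with a constant independent of $W$ and $\mathcal{K}$.
\end{remark}

\begin{theorem}\label{T2}
If the model is mixing, then $\mathcal{G}$ consists of one state $\omega$.
It is the limit of the states defined by $\psi_{B_R}$. There is $\gamma>0$
such that for all local $A$,
\begin{equation}\label{gap}
\omega(A^*[H,A])\geq\gamma\left(\omega(A^*A)-|\omega(A)|^2\right).
\end{equation}
\end{theorem}

\subsection{Ising and Heisenberg models}

\begin{theorem}\label{T3}
Every model of paramagnetic type or of Lee--Yang type is mixing. Hence it
has a unique ground state and obeys (\ref{main}) and (\ref{gap}).
\end{theorem}

\begin{theorem}\label{T4}
In every dimension the quantum Ising model (\ref{Is}) has exactly one
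ground state if $h\neq0$ or $\Gamma>\Gamma_c$. It has more than one if
$h=0$ and $\Gamma<\Gamma_c$.
\end{theorem}

\begin{theorem}\label{T5}
In every dimension and for every $h\neq0$, the Heisenberg antiferromagnet
\begin{equation}\label{AF}
\sum_{\{x,y\}}(X_xX_y+Y_xY_y+Z_xZ_y)-h\sum_x(-1)^{x_1+\cdots+x_d}X_x
\end{equation}
has exactly one ground state. The same holds for the XY model
\begin{equation}\label{XY}
-\sum_{\{x,y\}}(X_xX_y+Y_xY_y)-h\sum_xX_x-\sum_xf_xZ_x
\end{equation}
with any bounded real potential $(f_x)$.
\end{theorem}

\subsection{Comments}

We now relate these statements, and the ingredients of their proofs, to
the literature.

\begin{itemize}
\item {\bf Theorems \ref{T1} and \ref{T2}.} For weakly interacting spins,
Matsui \cite{M1} proved uniqueness among translation invariant ground
states, and Yarotsky \cite{Y05} among all ground states. Henheik, Teufel
and Wessel \cite{HTW} derived the stability described in Remark \ref{env}
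in the same regime. The plan of bounding the number of excitations in a
region by their number near its boundary goes back to \cite{Y05}. To
carry it out without a small parameter we combine two known tools. One is
the ground state transformation, which writes $H_D-E_D$ as a Dirichlet
form; for spin systems see \cite{M2}. The other is quasi-adiabatic
continuation \cite{HW,BMNS}. The first gives a positive energy density,
and the second a density of excitations. The main point is that mixing
makes these densities locally comparable in \emph{every} state. Lemma
\ref{gaplm} is the recursion of \cite{BCC}, and Lemma \ref{indlm} is a
form of the local indistinguishability condition of \cite{BHM}.

\item {\bf Theorem \ref{T3}, paramagnetic type.} We pass to the path
measure and compare it with that of a reference ferromagnet. Such
comparisons are used in \cite{KP} to prove uniqueness of Euclidean Gibbs
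measures. Here conditioning creates fields of both signs, and the
comparison rests on the inequality of Ding, Song and Sun \cite{DSS}.

\item {\bf Theorem \ref{T3}, Lee--Yang type.} The Lee--Yang property of
these models is due to Asano \cite{As} and to Suzuki and Fisher
\cite{SF}. Its use for carrying decay of correlations from strong to weak
fields is due to Lebowitz and Penrose \cite{PL}. Uniform spectral gaps
for Lee--Yang Hamiltonians were obtained recently by Rayudu and Takahashi
\cite{RT}, see also \cite{Wei}. We therefore do not claim (\ref{gap}) as
new, but only (\ref{mix}), (\ref{main}) and uniqueness in $\mathcal{G}$.
We condition on spin components \emph{perpendicular} to the ordering
field. Both outcomes of such a measurement preserve the Lee--Yang
property, and this makes (\ref{mix}) uniform in $\eta$.

\item {\bf Theorems \ref{T4} and \ref{T5}.} For $d=1$ and $h=0$ the ground
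states of (\ref{Is}) were classified by Araki and Matsui \cite{AM} through
the exact solution. The non-uniqueness in Theorem \ref{T4} is known and is
included to show that the range of uniqueness is sharp. Our proof needs
exponential mixing. It does not decide the single remaining point
$(\Gamma,h)=(\Gamma_c,0)$ for $d\geq2$.
\end{itemize}

\section{Properties of the Ground State Measures}\label{S4}

We fix a box $D$ and write $\psi,\mu,E$ for $\psi_D,\mu_D,E_D$. Positive
constants $C,c$ may change from line to line. They depend only on $d,K,g$
and the constants in (\ref{mix}). In particular, everything in this
section holds for $H^\lambda_D$, uniformly in $\lambda$ and $D$.

\subsection{A positive energy density}

This subsection uses only Assumption (A).

\begin{lemma}\label{ratio}
With $M=1+2K(1+4d)/g$ one has $\psi(\tau^x)\leq M\psi(\tau)$ for all
$x$ and $\tau$.
\end{lemma}
{\bf Proof:} Let $m\geq1$ be the largest of these ratios, attained at
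$(x,\tau)$. The function $\phi=m\psi-X_x\psi$ is nonnegative, with
$\phi(\tau)=0$ and $\phi(\tau^x)=(m^2-1)\psi(\tau)$. By (\ref{stoq}),
\[
((H_D-E)\phi)(\tau)\leq-g(m^2-1)\psi(\tau).
\]
On the other hand $(H_D-E)\phi=-[H_D,X_x]\psi$. The commutator is a
combination of at most $1+4d$ operators $Y_x$, $Y_xZ_y$, $Z_xY_y$, with
coefficients of modulus at most $2K$. Each of them flips exactly one spin.
Hence $g(m^2-1)\leq2K(1+4d)m$, which gives $m\leq M$. $\blacksquare$
\medskip

It follows that, conditionally on any set of other spins, each value of a
spin has probability at least
\begin{equation}\label{p}
p=(1+M^2)^{-1}.
\end{equation}
For a site or an edge $s\subset D$, and for $x\in D$, define
\[
(\mathcal{E}_s\phi)(\tau)=r_s(\tau)
\left[\frac{\psi(\tau^s)}{\psi(\tau)}\phi(\tau)-\phi(\tau^s)\right],
\qquad
G_x=\mathcal{E}_{\{x\}}+\frac12\sum_{e:\,x\in e\subset D}\mathcal{E}_e .
\]
For every function $F$,
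\begin{equation}\label{dir}
\langle F\psi,\mathcal{E}_sF\psi\rangle=\frac12\sum_\tau
r_s(\tau)\psi(\tau)\psi(\tau^s)|F(\tau)-F(\tau^s)|^2 .
\end{equation}
This identity, the equation $H_D\psi=E\psi$ and Lemma \ref{ratio} give
\begin{equation}\label{dec}
H_D-E=\sum_{x\in D}G_x,\qquad 0\leq G_x\leq C,\qquad G_x\psi=0.
\end{equation}

\subsection{Consequences of mixing}

From here to the end of Section \ref{S5} the model is mixing. Let
$S,T\subset D$ be disjoint, and let $\eta,\eta'\in\{-1,1\}^T$ differ only
on $T'\subset T$. Then
\begin{equation}\label{star}
\left|\log\frac{\mu(\tau_S\,|\,\eta)}{\mu(\tau_S\,|\,\eta')}\right|
\leq C|S|e^{-c\,{\rm dist}(S,T')}.
\end{equation}
Indeed, write $\mu(\tau_S|\eta)$ as a product of one-spin conditional
probabilities, pass from $\eta$ to $\eta'$ one spin at a time, and use
(\ref{mix}) and (\ref{p}).

The square of $\psi(\tau^s)/\psi(\tau)$ is a ratio of two probabilities
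conditioned on $\tau_{D\setminus s}$. In the ratios entering $G_x$,
replace the spins outside $B_\ell(x)$ by $+1$. Then (\ref{star}) and Lemma
\ref{ratio} show that, for $\ell\geq1$,
\begin{equation}\label{qloc}
{\rm dist}\left(G_x,\fA_{B_\ell(x)\cap D}\right)\leq Ce^{-c\ell}.
\end{equation}

For $Q\subset D$ and $\eta\in\{-1,1\}^{D\setminus Q}$, let
$\psi_Q^\eta\in\mathcal{H}_Q$ be the unit vector $\mu(\cdot\,|\eta)^{1/2}$.
Define the orthogonal projection
\begin{equation}\label{PQ}
P_Q=\sum_\eta\ket{\psi_Q^\eta}\bra{\psi_Q^\eta}\otimes\ket{\eta}\bra{\eta}.
\end{equation}
Under the unitary map $F\mapsto F\psi$ from $L^2(\mu)$ to $\mathcal{H}_D$,
it is the conditional expectation given $\tau_{D\setminus Q}$.

\begin{lemma}\label{gaplm}
There is $\gamma>0$ such that for all boxes $Q\subset D$,
\begin{equation}\label{lgap}
\sum_{x\in Q}G_x\geq\gamma(1-P_Q).
\end{equation}
In particular, the spectral gap of $H_D$ is at least $\gamma$.
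\end{lemma}
{\bf Proof:} Let $\gamma(L)$ be the infimum of the best constants in
(\ref{lgap}) over all $D$, $\lambda$, and all $Q$ with at most $L$ sites
on each side. By Lemma \ref{ratio}, the measures $\mu(\cdot\,|\eta)$ on
$\{-1,1\}^Q$ are comparable to the uniform one, with constants depending
only on $|Q|$ and $M$. So (\ref{dir}) gives $\gamma(L)>0$ for each $L$.

Let $L$ be large and let all sides of $Q$ be at most $3L/2$. Suppose that
one coordinate ranges over $\{1,\dots,n\}$ with $n>L$. Put
$w=\lfloor\sqrt L\rfloor$, $k=\lfloor\sqrt L/3\rfloor$, and
$t_j=\lceil L/2\rceil+jw$ for $0\leq j<k$. Let $Q_j'$ and $Q_j''$ be the
parts of $Q$ where this coordinate is at most $t_j+w$, respectively
greater than $t_j$. In this direction both have side at most $L$. The $k$
overlaps $Q_j'\cap Q_j''$ are disjoint.

Condition on $\tau_{D\setminus Q}$. By (\ref{star}), the joint law of the
spins in $Q\setminus Q_j'$ and in $Q\setminus Q_j''$ has a density with
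respect to the product of its two marginals which differs from $1$ by at
most $\delta=CL^de^{-c\sqrt L}$. Thus the projections
$\pi'=P_{Q_j'}-P_Q$ and $\pi''=P_{Q_j''}-P_Q$ satisfy
$\|\pi'\pi''\|\leq\delta$. Consequently
$\pi'+\pi''\leq(1+\delta)(1-P_Q)$, that is,
\[
(1-P_{Q_j'})+(1-P_{Q_j''})\geq(1-\delta)(1-P_Q).
\]
If (\ref{lgap}) holds for all $Q_j',Q_j''$ with a constant $\gamma'$,
averaging over $j$ yields
\[
\left(1+\frac1k\right)\sum_{x\in Q}G_x\geq\gamma'(1-\delta)(1-P_Q).
\]
Treating the $d$ directions in turn, we get
$\gamma(3L/2)\geq(1-CL^{-1/2})\gamma(L)$. The product of these factors
along a geometric sequence of large $L$ is positive. $\blacksquare$

\begin{lemma}\label{indlm}
Let $Q=B_{3\ell}(y)\subset D$ and $A\in\fA_{B_\ell(y)}$, $\|A\|\leq1$. Then
\[
\|AP_Q\|^2\leq\|A\psi\|^2+Ce^{-c\ell}.
\]
\end{lemma}
{\bf Proof:} We may assume that $\ell$ is large. Put $S=B_\ell(y)$ and
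$\varphi(\xi)=\|A\psi_S^\xi\|^2$ for $\xi\in\{-1,1\}^{D\setminus S}$. Then
$\|A\psi_Q^\eta\|^2=\mu(\varphi\,|\,\eta)$ and $\|A\psi\|^2=\mu(\varphi)$.
By (\ref{star}), $\varphi$ differs by at most $C\ell^de^{-c\ell}$ from a
function of the spins in $B_{2\ell}(y)$ with values in $[0,1]$. By
(\ref{star}) again, the conditional expectation of that function varies
with $\eta$ by at most $C\ell^de^{-c\ell}$. Hence
$\mu(\varphi\,|\,\eta)\leq\mu(\varphi)+Ce^{-c\ell}$ for every $\eta$.
Finally, $\|AP_Q\|=\max_\eta\|A\psi^\eta_Q\|$ by (\ref{PQ}).
$\blacksquare$

\section{Proof of Theorems \ref{T1} and \ref{T2}}\label{S5}

\subsection{Energy and excitations}

The operator $H_D^0$ is a sum of on-site terms, so its ground state is a
product vector $\chi=\bigotimes_{x\in D}\chi_x$. The path
$\lambda\mapsto H_D^\lambda$ is affine, its interactions are bounded and
of range one, and by Lemma \ref{gaplm} its gap is at least $\gamma$. The
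spectral flow theorem and its Lieb--Robinson bound \cite{BMNS} therefore
give the following statement. (The decay proved there is faster, of the
form $\exp(-cr/\log^2r)$.)

\begin{proposition}\label{flow}
There is a unitary $U$ on $\mathcal{H}_D$ with $U\chi=\psi$ such that, for
disjoint $S,S'\subset D$ and $A\in\fA_S$, $A'\in\fA_{S'}$,
\[
\|[U^*AU,A']\|\leq C\|A\|\,\|A'\|\sum_{x\in S}\sum_{y\in S'}
e^{-3\sqrt{|x-y|}},
\]
where $C$ does not depend on $D$.
\end{proposition}

Exchanging $A$ and $A'$ gives the same bound for $UAU^*$. Averaging over
the unitaries supported outside the $\ell$-neighborhood $S^\ell$ of $S$ in
$D$, we obtain:
\begin{equation}\label{appr}
\begin{gathered}
\text{each of $U^*AU$, $UAU^*$ is within $C|D|^2e^{-3\sqrt\ell}\|A\|$}\\
\text{of an element of $\fA_{S^\ell}$ of norm at most $\|A\|$.}
\end{gathered}
\end{equation}

Now let $D=B_R$ and $\omega\in\mathcal{G}_R$. It is enough to consider
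large $R$. Put
\[
\ell=\lfloor R^{1/(2d+2)}\rfloor .
\]
We write $O(\varepsilon)$ for any number or operator bounded by
$CR^Ce^{-\sqrt\ell}$. A sum of polynomially many such terms is again
$O(\varepsilon)$. Define
\[
\hat\omega(A)=\omega(UAU^*),\qquad n_y=1-\ket{\chi_y}\bra{\chi_y},\qquad
N(r)=\sum_{y\in B_r}\hat\omega(n_y).
\]
Thus $N(r)$ is the mean number of excitations in $B_r$. For $S\subset D$
let $\chi_S=\bigotimes_{x\in S}\chi_x$, and let
\[
\mathcal{R}_S(A)=1_S\otimes\bra{\chi_S}A\ket{\chi_S}
\]
be the partial expectation in $\chi_S$. It is a positive contraction and
fixes $\fA_{D\setminus S}$.

\begin{lemma}\label{complm}
(a) If $B_{3\ell}(y)\subset D$, then
\[
\hat\omega(n_y)\leq\frac2\gamma\sum_{x\in B_{3\ell}(y)}\omega(G_x)
+O(\varepsilon).
\]
(b) For each $x\in D$ there is $G_x'\in\fA_{B_\ell(x)\cap D}$ such that
\[
G_x'=U^*G_xU+O(\varepsilon),\qquad
0\leq G_x'\leq C\sum_{y\in B_\ell(x)\cap D}n_y .
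\]
\end{lemma}
{\bf Proof:} (a) The projection $\tilde n=Un_yU^*$ annihilates $\psi$. By
(\ref{appr}), $\tilde n=A+O(\varepsilon)$ with $A\in\fA_{B_\ell(y)}$ and
$\|A\|\leq1$. Let $P=P_{B_{3\ell}(y)}$. Lemma \ref{indlm} gives
$\|\tilde nP\|^2=O(\varepsilon)$. Therefore
\[
\tilde n\leq2P\tilde nP+2(1-P)\tilde n(1-P)\leq O(\varepsilon)+2(1-P),
\]
and we apply Lemma \ref{gaplm}.

(b) Put $S=B_\ell(x)\cap D$ and
$G_x'=\mathcal{R}_{D\setminus S}(U^*G_xU)$. By (\ref{qloc}) and
(\ref{appr}), each used with $\lfloor\ell/2\rfloor$, the operator
$U^*G_xU$ is within $O(\varepsilon)$ of $\fA_S$. This proves the first
claim. By (\ref{dec}), $0\leq G_x'\leq C$ and $G_x'\chi_S=0$. Hence
$G_x'\leq C(1-\ket{\chi_S}\bra{\chi_S})\leq C\sum_{y\in S}n_y$.
$\blacksquare$

\subsection{Removing the excitations from a cube}

The next lemma is the only place where (\ref{gs}) is used. It says that
removing all excitations from $B_r$ cannot lower the energy, up to a small
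error.

\begin{lemma}\label{reset}
Let $\hat H=U^*(H_D-E)U$. For $r\leq R/2$,
\[
\hat\omega(\hat H)\leq\hat\omega(\mathcal{R}_{B_r}(\hat H))+O(\varepsilon).
\]
\end{lemma}
{\bf Proof:} Add an auxiliary copy of the spins in $B_r$, on which $H_D$
and $U$ act trivially. Let $\omega'$ be the product of $\omega$ and the
vector state $\chi_{B_r}$ of this copy. Let $V=\prod_{x\in B_r}V_x$, where
\[
V_x=\tfrac12(1+X_x\otimes X+Y_x\otimes Y+Z_x\otimes Z)
\]
exchanges the spin at $x$ with its copy. For $\tilde V=UVU^*$ one has
\begin{equation}\label{swap}
\omega'(\tilde V^*[H_D,\tilde V])=
\hat\omega(\mathcal{R}_{B_r}(\hat H))-\hat\omega(\hat H).
\end{equation}
In each factor $UV_xU^*$, approximate $UX_xU^*$, $UY_xU^*$, $UZ_xU^*$ by
(\ref{appr}). This gives an operator $W=\tilde V+O(\varepsilon)$ which
acts only on $B_{r+\ell}\subset B_{R-1}$ and on the copy. Let
$\{\ket{j}\}$ be an orthonormal basis for the copy, and put
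$W_j=\bra{j}W\ket{\chi_{B_r}}\in\fA_{B_{R-1}}$. By (\ref{gs}),
\[
\omega'(W^*[H_D,W])=\sum_j\omega(W_j^*[H_D,W_j])\geq0.
\]
Since $\|H_D\|\leq CR^d$, this quantity differs from (\ref{swap}) by
$O(\varepsilon)$. $\blacksquare$

\medskip\noindent
{\bf Proof of Theorem \ref{T1}:} Let $2\ell\leq r\leq R/2$. In Lemma
\ref{reset} replace $\hat H$ by $\sum_xG_x'$, using (\ref{dec}) and Lemma
\ref{complm}(b). The terms with $|x|>r+\ell$ are fixed by
$\mathcal{R}_{B_r}$ and cancel. For the others we use that
$\mathcal{R}_{B_r}(n_y)$ equals $0$ for $y\in B_r$ and $n_y$ otherwise. So
$\mathcal{R}_{B_r}(G_x')\leq C\sum_{y\in B_\ell(x)\setminus B_r}n_y$, and
\[
\sum_{x\in B_{r+\ell}}\omega(G_x)\leq
C\ell^d\left[N(r+2\ell)-N(r)\right]+O(\varepsilon).
\]
Summing Lemma \ref{complm}(a) over $y\in B_{r-2\ell}$ gives
\[
N(r-2\ell)\leq C\ell^d\sum_{x\in B_{r+\ell}}\omega(G_x)+O(\varepsilon).
\]
As $N$ is nondecreasing, these two bounds yield, with $L=C\ell^{2d}$,
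\begin{equation}\label{rec}
N(r-2\ell)\leq\frac{L}{1+L}\,N(r+2\ell)+O(\varepsilon).
\end{equation}
Start from $r-2\ell=r_0:=\lceil R/4\rceil$. For large $R$ we can iterate
(\ref{rec}) at least $R/(20\ell)$ times. Since $N\leq|D|$ and
$R/\ell^{2d+1}\geq\ell$,
\begin{equation}\label{few}
N(r_0)\leq|D|e^{-c\ell}+O(\varepsilon)=O(\varepsilon).
\end{equation}

Let $A\in\fA_{B_{R/8}}$ with $\|A\|\leq1$. By (\ref{appr}),
$U^*AU=A'+O(\varepsilon)$ with $A'\in\fA_{B_{r_0}}$, $\|A'\|\leq1$. Let
$P\in\fA_{B_{r_0}}$ be the projection onto $\chi_{B_{r_0}}$. Then
$P(A'-\langle\chi,A'\chi\rangle)P=0$ and $\hat\omega(1-P)\leq N(r_0)$. The
Cauchy--Schwarz inequality gives
$|\hat\omega(A')-\langle\chi,A'\chi\rangle|\leq4N(r_0)^{1/2}$. Hence, by
(\ref{few}),
\[
|\omega(A)-\langle\psi,A\psi\rangle|\leq CR^Ce^{-\sqrt\ell/2}.
\]
As $\sqrt\ell$ is of order $R^{1/(4d+4)}$, this implies (\ref{main}).
$\square$

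\medskip\noindent
{\bf Proof of Theorem \ref{T2}:} Extend the states defined by $\psi_{B_R}$
to $\fA$ in any way. By Lemma \ref{gaplm}, each weak-$*$ accumulation
point obeys (\ref{gap}), and so lies in $\mathcal{G}$. By Theorem
\ref{T1}, every $\omega\in\mathcal{G}$ satisfies
$\omega(A)=\lim_R\langle\psi_{B_R},A\psi_{B_R}\rangle$ for all local $A$.
$\square$

\section{Mixing in the Paramagnetic Phase}\label{S6}

Both classes in Definition \ref{types} are preserved, with the same $K$
and $g$, when the couplings are multiplied by $\lambda\in[0,1]$. It thus
suffices to prove (\ref{mix}) for $\lambda=1$, with constants depending
only on $d,K,g$. For the first class we need the following result of
\cite{DSS}.

\begin{proposition}\label{dss}
Consider a ferromagnetic Ising model on a finite graph with arbitrary
fields in $[-\infty,\infty]$. The covariance of any two spins is
nonnegative and is at most their correlation in the model with the same
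couplings and zero fields.
\end{proposition}

\noindent{\bf Proof of Theorem \ref{T3}, paramagnetic type:} Let
$\Omega\in\mathcal{H}_D$ be the constant positive unit vector, and set
\[
\phi_{\delta,n}=\left(e^{-\delta V_D/2}\,e^{\delta\sum_xg_xX_x}\,
e^{-\delta V_D/2}\right)^n\Omega .
\]
After normalization, $\phi_{\delta,n}^2$ is the law of the middle layer of
a ferromagnetic Ising model on $D\times\{-n,\dots,n\}$. Its horizontal
couplings are $\delta J^3_e$ and its fields are $\delta f_x$, both halved
in the two extreme layers. Its vertical couplings are
$\frac12\log\coth(\delta g_x)$. By the Trotter formula and the
Perron--Frobenius theorem, this law tends to $\mu_D$ if first
$\delta\to0$ with $n\delta=t$, and then $t\to\infty$.

Conditioning on spins of the middle layer amounts to imposing infinite
fields. Apply Proposition \ref{dss}, then use Griffiths' inequality to
raise $J^3_e$ to $1$ and lower $g_x$ to $g$. In the limit, the reference
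model so obtained is (\ref{Is}) with $h=0$ and $\Gamma=g>\Gamma_c$.
Proposition \ref{sharp} yields
\[
0\leq{\rm Cov}_{\mu_D}\left(\tau_x,\tau_y\,|\,\tau_{T\setminus\{y\}}\right)
\leq Ce^{-c|x-y|}.
\]
This covariance equals the left side of (\ref{mix}) times $4q(1-q)$, where
$q$ is the conditional probability of $\tau_y=1$. By (\ref{p}),
$p\leq q\leq1-p$, and (\ref{mix}) follows. $\square$

\section{Mixing in an Ordering Field}\label{S7}

Let the model be of Lee--Yang type, and set
\[
H(u)=H_D-u\sum_{x\in D}X_x,\qquad
u\in\mathbf{H}:=\{u\in\mathbf{C}:\Re u>-g\}.
\]
For real $u>-g$, let $\mu^{(u)}$ be the ground state measure of $H(u)$. We
prove (\ref{mix}) for large $u$ and then carry it to $u=0$ by analyticity.

We use the basis $\ket{I}=\prod_{x\in I}Z_x\,\Omega$, $I\subset D$, in
which $X_x$ equals $-1$ for $x\in I$ and $1$ otherwise. The corresponding
one-site vectors are $\ket{0}$ and $\ket{1}=Z\ket{0}$. As a function of
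$\tau$, the vector $\ket{I}$ is $2^{-|D|/2}\prod_{x\in I}\tau_x$.

\subsection{Strong fields}

The next lemma is perturbative. It uses the exponential form of the ground
state, as in \cite{KT,Y04}.

\begin{lemma}\label{strong}
There is $u_1=u_1(d,K)>0$ such that for $u\geq u_1$ the measure
$\mu^{(u)}$ obeys (\ref{mix}) with $C=c=1$.
\end{lemma}
{\bf Proof:} Write $H(u)=H_0-\sum_sW_s$, where $H_0=-\sum_x(g_x+u)X_x$ and
$s$ runs through the sites and edges of $D$. Each $W_s\in\fA_s$ is real
and $\|W_s\|\leq3K$. The operators $a_I=\prod_{x\in I}\ket{1}\bra{0}_x$
commute. For real $v=(v_I)_{I\neq\emptyset}$, put $\Sigma=\sum_Iv_Ia_I$,
and let $\Sigma_s$ be the part of this sum with $I\cap s\neq\emptyset$.
The vector $e^\Sigma\Omega$ is an eigenvector of $H(u)$ if
$\bra{I}e^{-\Sigma}H(u)e^\Sigma\ket{\emptyset}=0$ for all
$I\neq\emptyset$. This is the equation $v=\Phi(v)$, where
\[
\Phi(v)_I=\Big(2\sum_{x\in I}(g_x+u)\Big)^{-1}
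\sum_s\bra{I}e^{-\Sigma_s}W_se^{\Sigma_s}\ket{\emptyset}.
\]
Let $t(I)$ be the least cardinality of a connected set containing $I$, and
\[
\|v\|=\max_x\sum_{I\ni x}|I|\,|v_I|\,e^{3t(I)}.
\]
Expand the two exponentials. A term containing $v_{I_1}\cdots v_{I_n}$
contributes to at most four sets $I$. All of them lie in
$s\cup I_1\cup\dots\cup I_n$ and satisfy $t(I)\leq2+\sum_jt(I_j)$. If
$x\in I$, then either $x\in s$, which leaves at most $2d+1$ choices of
$s$, or $x\in I_j$ for some $j$, which leaves at most $(2d+1)|I_j|$
choices. Each remaining weighted sum over a set meeting $s$ is at most
$2\|v\|$. For $\|v\|\leq1$ we conclude that
\[
\|\Phi(v)\|\leq\frac{12Ke^6(2d+1)}{2u}\sum_{n\geq0}\frac{2^n}{n!}\,(1+n)2^n
=\frac{C}{u}.
\]
Given $\delta\in(0,1)$ and $u\geq C/\delta$, Brouwer's theorem provides a
fixed point with $\|v\|\leq\delta$. Up to a positive constant, the
corresponding eigenvector is
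\[
\Psi(\tau)=\sum_{\{I_1,\dots,I_n\}\ {\rm disjoint}}\ \prod_{j=1}^n
\Big(v_{I_j}\prod_{x\in I_j}\tau_x\Big).
\]
This is a polymer partition function, and
\[
\sum_{I':\,I'\cap I\neq\emptyset}|v_{I'}|e^{\delta|I'|+2t(I')}\leq\delta|I|.
\]
By the Koteck\'y--Preiss theorem \cite{KoP}, $\Psi>0$ and $\log\Psi$ is a
sum over clusters of polymers. Moreover, for each $\tau$, the moduli of the
terms whose cluster covers a given site, weighted by
$\exp(2\sum_It(I))$, sum to at most $\delta$. Being positive, $\Psi$ is
the ground state. A cluster covering both $x$ and $y$ has
$\sum_It(I)\geq|x-y|$. Hence, for $x\neq y$,
\[
\left|\log\frac{\Psi(\tau)\Psi(\tau^{\{x,y\}})}{\Psi(\tau^x)\Psi(\tau^y)}
\right|\leq4\delta e^{-2|x-y|}.
\]
So the Dobrushin interdependence matrix of $\mu^{(u)}$ satisfies
$\mathcal{C}_{xy}\leq2\delta e^{-2|x-y|}$. Choose $\delta=\delta(d)$ such
that $\sum_y\mathcal{C}_{xy}e^{|x-y|}\leq1/2$. By Dobrushin's comparison
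theorem \cite[Chapter 8]{Ge}, the left side of (\ref{mix}) is at most
$\sum_{n\geq1}(\mathcal{C}^n)_{xy}\leq e^{-|x-y|}$. $\blacksquare$

\subsection{Complex fields}

Call an operator $A$ \emph{stable} if its symbol
\[
\sum_{I,I'}\bra{I}A\ket{I'}\prod_{x\in I}z_x\prod_{x\in I'}w_x
\]
has no zeros with all variables in the open unit disc $\mathbf{D}$. The
identity is stable, and so are tensor products of stable operators. The
following lemma is the argument of \cite{As,SF}, with an inserted
operator.

\begin{lemma}\label{LY}
Let $O(\zeta)$, $\zeta\in\mathbf{D}$, be an analytic family of stable
operators, and let $t>0$. Then the function
\[
(u,\zeta)\mapsto\langle\Omega,e^{-tH(u)}O(\zeta)e^{-tH(u)}\Omega\rangle
\]
on $\mathbf{H}\times\mathbf{D}$ either has no zeros or vanishes
identically.
\end{lemma}
{\bf Proof:} Let $\delta>0$. The operator $e^{\delta(g_x+u)X}$ has symbol
proportional to $1+e^{-2\delta(g_x+u)}zw$. The operator $e^{\delta f_xZ}$
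has symbol proportional to $1+zw+(z+w)\tanh(\delta f_x)$. Both are stable.

Each edge term of $-H_D$ is a nonnegative combination of the four
operators $XX\pm YY\pm ZZ$. The symbol of $e^{\delta(XX+YY+ZZ)}$ is
proportional to
\begin{equation}\label{cross}
(1+z_1w_1)(1+z_2w_2)+\varkappa(1+z_1w_2)(1+z_2w_1),\qquad\varkappa>0 .
\end{equation}
At a zero, a cross-ratio of $z_1,z_2,-1/w_1,-1/w_2$ would be negative.
These points would then lie on a circle of the Riemann sphere, with the
first pair separating the second. This is impossible, since the part of a
circle lying in $\mathbf{D}$ is connected. The symbol of
$e^{\delta(XX-YY+ZZ)}$ has the form (\ref{cross}) with $z_2$ and $w_2$
exchanged. The other two cases follow by conjugation with $X$ at one site,
which changes $(z_1,w_1)$ into $(-z_1,-w_1)$.

If $\alpha_0+\alpha_1z+\alpha_2w+\alpha_3zw$ has no zeros in
$\mathbf{D}^2$, then $\alpha_0\neq0$, and setting $z=w$ shows that
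$|\alpha_3|\leq|\alpha_0|$. Thus $\alpha_0+\theta\alpha_3\neq0$ for
$0<\theta<1$. Applying this at each site, we see that $A\Theta A'$ is
stable whenever $A$ and $A'$ are, where
$\Theta\ket{I}=\theta^{|I|}\ket{I}$.

Now replace the two exponentials in the statement by Trotter products, and
insert $\Theta$ between all factors. The result is stable. Its expectation
in $\Omega$ is the value of its symbol at the origin, and so is nonzero.
Let $\theta\to1$, then let the Trotter step tend to zero, and apply
Hurwitz's theorem. $\blacksquare$

\begin{lemma}\label{ana}
Let $T\subset D$, $x\in D\setminus T$ and $\eta\in\{-1,1\}^T$. The
conditional expectation $u\mapsto\mu^{(u)}(\tau_x\,|\,\tau_T=\eta)$
extends analytically to $\mathbf{H}$. On each compact subset of
$\mathbf{H}$ it is bounded by a constant depending only on that subset and
on $g$.
\end{lemma}
{\bf Proof:} The projection $\Pi=\prod_{y\in T}(1+\eta_yZ_y)/2$ is stable
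for every $\eta$, because its factors have the symbols
$(1+\eta_yz_y)(1+\eta_yw_y)/2$. For $t>0$ and $i,j\in\{0,1\}$, set
\[
\rho_{ij}(u)=\langle\Omega,e^{-tH(u)}\,\Pi\,\ket{i}\bra{j}_x\,
e^{-tH(u)}\Omega\rangle .
\]
For real $u>-g$, the function $e^{-tH(u)}\Omega$ of $\tau$ is strictly
positive. Hence $\rho_{00}>0$ and $\rho_{11}\geq0$ there.

For $(i,j)\neq(0,0)$ and $\zeta\in\mathbf{D}$, the operator
$\ket{0}\bra{0}+\zeta\ket{i}\bra{j}$ is stable. By Lemma \ref{LY},
$\rho_{00}+\zeta\rho_{ij}$ has no zeros in $\mathbf{H}\times\mathbf{D}$.
Therefore
\[
\rho_{00}\neq0,\qquad|\rho_{ij}|\leq|\rho_{00}|\qquad\text{on }\mathbf{H}.
\]
The analytic function $q=\rho_{11}/\rho_{00}$ obeys $|q|\leq1$ and
$q(0)\geq0$. By the maximum principle it omits the value $-1$. Thus
$m=(1-q)/(1+q)$ is analytic on $\mathbf{H}$, with $\Re m\geq0$ and
$0\leq m(0)\leq1$. The Schwarz lemma gives
\[
|m(u)|\leq\frac{|u+2g|+|u|}{|u+2g|-|u|}.
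\]
Consequently
\begin{equation}\label{bound}
\left|\frac{\rho_{01}+\rho_{10}}{\rho_{00}+\rho_{11}}\right|
\leq\frac{2}{|1+q|}=|1+m|
\end{equation}
is bounded on compact sets, uniformly in $t,D,T,\eta,x$. Since
$Z=\ket{0}\bra{1}+\ket{1}\bra{0}$, for real $u>-g$ the ratio in
(\ref{bound}) tends to $\mu^{(u)}(\tau_x\,|\,\tau_T=\eta)$ as
$t\to\infty$. Vitali's theorem completes the proof. $\blacksquare$

\subsection{Proof of Theorems \ref{T3} -- \ref{T5}}

\noindent{\bf Proof of Theorem \ref{T3}, Lee--Yang type:} Let $F$ be the
analytic extension of
\[
\mu^{(u)}(\tau_x\,|\,\tau_T=\eta)-\mu^{(u)}(\tau_x\,|\,\tau_T=\eta^y).
\]
By Lemma \ref{ana}, $|F|\leq C$ on the rectangle
$-g/2\leq\Re u\leq u_1+2$, $|\Im u|\leq1$. By Lemma \ref{strong},
$|F|\leq2e^{-|x-y|}$ on the segment $[u_1,u_1+1]$. Let $\vartheta>0$ be
the harmonic measure of this segment, seen from $0$, in the rectangle slit
along it. The two-constants theorem gives
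\[
|F(0)|\leq C^{1-\vartheta}\,2^\vartheta e^{-\vartheta|x-y|}.
\]
All the constants depend only on $d,K,g$. This proves (\ref{mix}).
$\square$

\medskip\noindent
{\bf Proof of Theorem \ref{T4}:} On-site unitary changes of basis preserve
the number of ground states. For $\Gamma>\Gamma_c$ the model (\ref{Is}) is
of paramagnetic type. If $h\neq0$, we may assume $h>0$, after conjugating
with $X$ at every site if necessary. Exchanging the roles of $X$ and $Z$
then gives (\ref{H}) with $J^1_e=1$, $J^2_e=J^3_e=0$, $g_x=h$,
$f_x=\Gamma$, which is of Lee--Yang type. In both cases Theorem \ref{T3}
applies. For $h=0$ and $\Gamma<\Gamma_c$, the state of Proposition
\ref{sharp} and its image under the global spin flip are distinct ground
states. $\square$

\medskip\noindent
{\bf Proof of Theorem \ref{T5}:} Conjugation with $Z$ at every site changes
the sign of $h$ and nothing else, so let $h>0$. The model (\ref{XY}) is
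then of Lee--Yang type. Conjugating (\ref{AF}) with $Y$ at the odd sites
gives (\ref{H}) with $J^1_e=J^3_e=1$, $J^2_e=-1$, $g_x=h$, $f_x=0$, which
is also of Lee--Yang type. Theorem \ref{T3} applies to both. $\square$

\begin{thebibliography}{99}

\bibitem{AM} H. Araki and T. Matsui, Ground states of the XY-model,
Commun. Math. Phys. 101 (1985).

\bibitem{As} T. Asano, Theorems on the partition functions of the
Heisenberg ferromagnets, J. Phys. Soc. Japan 29 (1970).

\bibitem{BMNS} S. Bachmann, S. Michalakis, B. Nachtergaele and R. Sims,
Automorphic equivalence within gapped phases of quantum lattice systems,
Commun. Math. Phys. 309 (2012).

\bibitem{BCC} L. Bertini, N. Cancrini and F. Cesi, The spectral gap for a
Glauber-type dynamics in a continuous gas, Ann. Inst. H. Poincar\'e
Probab. Statist. 38 (2002).

\bibitem{BG} J. E. Bj\"ornberg and G. R. Grimmett, The phase transition of
the quantum Ising model is sharp, J. Stat. Phys. 136 (2009).

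\bibitem{BR} O. Bratteli and D. W. Robinson, \emph{Operator Algebras and
Quantum Statistical Mechanics 2}, 2nd ed., Springer, 1997.

\bibitem{BHM} S. Bravyi, M. B. Hastings and S. Michalakis, Topological
quantum order: stability under local perturbations, J. Math. Phys. 51
(2010).

\bibitem{CNN} M. Cha, P. Naaijkens and B. Nachtergaele, The complete set
of infinite volume ground states for Kitaev's abelian quantum double
models, Commun. Math. Phys. 357 (2018).

\bibitem{CI} N. Crawford and D. Ioffe, Random current representation for
transverse field Ising model, Commun. Math. Phys. 296 (2010).

\bibitem{DSS} J. Ding, J. Song and R. Sun, A new correlation inequality
for Ising models with external fields, Probab. Theory Related Fields 186
(2023).

\bibitem{Ge} H.-O. Georgii, \emph{Gibbs Measures and Phase Transitions},
de Gruyter, 1988.

\bibitem{HW} M. B. Hastings and X.-G. Wen, Quasiadiabatic continuation of
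quantum states: the stability of topological ground-state degeneracy and
emergent gauge invariance, Phys. Rev. B 72 (2005).

\bibitem{HTW} J. Henheik, S. Teufel and T. Wessel, Local stability of
ground states in locally gapped and weakly interacting quantum spin
systems, Lett. Math. Phys. 112 (2022).

\bibitem{KT} J. R. Kirkwood and L. E. Thomas, Expansions and phase
transitions for the ground state of quantum Ising lattice systems,
Commun. Math. Phys. 88 (1983).

\bibitem{KoP} R. Koteck\'y and D. Preiss, Cluster expansion for abstract
polymer models, Commun. Math. Phys. 103 (1986).

\bibitem{KP} Y. Kozitsky and T. Pasurek, Euclidean Gibbs measures of
interacting quantum anharmonic oscillators, J. Stat. Phys. 127 (2007).

\bibitem{M1} T. Matsui, Uniqueness of the translationally invariant ground
state in quantum spin systems, Commun. Math. Phys. 126 (1990).

\bibitem{M2} T. Matsui, A link between quantum and classical Potts models,
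J. Stat. Phys. 59 (1990).

\bibitem{PL} O. Penrose and J. L. Lebowitz, On the exponential decay of
correlation functions, Commun. Math. Phys. 39 (1974).

\bibitem{RT} C. Rayudu and J. Takahashi, Spectral gap of Lee--Yang
Hamiltonians, arXiv:2607.10765.

\bibitem{SF} M. Suzuki and M. E. Fisher, Zeros of the partition function
for the Heisenberg, ferroelectric, and general Ising models, J. Math.
Phys. 12 (1971).

\bibitem{Wei} D. Wei, Generators of stability-preserving semigroups,
spectral gaps, and classical ground-state computation, arXiv:2609.26802.

\bibitem{Y04} D. A. Yarotsky, Perturbations of ground states in weakly
interacting quantum spin systems, J. Math. Phys. 45 (2004).

\bibitem{Y05} D. A. Yarotsky, Uniqueness of the ground state in weak
perturbations of non-interacting gapped quantum lattice systems, J. Stat.
Phys. 118 (2005).

\end{thebibliography}
\end{document}
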